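\documentclass{article}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\eps{\varepsilon}

\begin{document}

\title{\bf The edge density of $K_{s,t}$-minor-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $D(s,t)$ be the supremum of the average degrees of $K_{s,t}$-minor-free graphs. Kostochka and Prince proved that $t+3s-5\sqrt s\le D(s,t)\le t+3s$ when $t$ is much larger than $s$. We close this gap for every fixed $s\ge12$ by showing that $D(s,t)=t+3s-9+o(1)$ as $t\to\infty$. We also prove that, for large $t$, a $K_{4,t}$-minor-free graph on $n\ge3$ vertices has at most $\frac12(t+5)(n-3)+3$ edges. This is sharp, and for large $t$ it answers the case $s=4$ of a question of Chudnovsky, Reed and Seymour. When $s$ grows the answer is different: if $s\log t=o(t)$ and $\log t=o(s)$, then $D(s,t)=t+(\gamma+o(1))\,s\log(s/\log t)$ for an explicit constant $\gamma=0.757\ldots$. The upper bounds come from combining rooted minors to show that a minimal counterexample is nearly complete.
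\end{abstract}

\section{Introduction}

By a theorem of Mader \cite{mader}, the graphs that exclude a given minor have bounded average degree. The best bound is known asymptotically when the excluded graph is complete \cite{thomason} or dense \cite{MT}, and for many sparse graphs \cite{HNW}. Exact values are known for few infinite families.

This paper concerns unbalanced complete bipartite graphs. Let $D(s,t)$ be the supremum of the average degrees of $K_{s,t}$-minor-free graphs. Joining $K_{s-1}$ to a disjoint union of copies of $K_t$ gives a $K_{s,t}$-minor-free graph, and if it has $n$ vertices then it has
\begin{equation}\label{eq:cliques}
\tfrac12(t+2s-3)(n-s+1)+\tbinom{s-1}2
\end{equation}
edges. Hence $D(s,t)\ge t+2s-3$.

For $s=2$, Myers \cite{myers} proved that (\ref{eq:cliques}) is an upper bound when $t$ is large, and Chudnovsky, Reed and Seymour \cite{CRS} removed the restriction on $t$. Kostochka and Prince \cite{KP3} proved it for $s=3$ and $t\ge6300$. For general $s$, K\"uhn and Osthus \cite{KO} showed that $D(s,t)=(1+o(1))t$ when $s\log t=o(t)$. Kostochka and Prince \cite{KP1,KP2} obtained
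\begin{align*}
t+3s-5\sqrt s\le D(s,t)&\le t+3s &&\text{if } t>(180s\log_2s)^{1+6s\log_2s},\\
D(s,t)&\le t+8s\log_2s &&\text{if } t\ge1000s\log_2t.
\end{align*}
To our knowledge these are still the best bounds; see also the discussion in \cite{HW}. Chudnovsky, Reed and Seymour asked when (\ref{eq:cliques}) is the maximum. They noted that the examples of Kostochka and Prince exclude $s\ge6$, and left $s=4$ and $s=5$ open.

We prove that (\ref{eq:cliques}) is an upper bound for $s=4$ and large $t$ (Theorem \ref{thm:four}), and that
\[ D(s,t)=t+3s-9+o(1)\qquad(t\to\infty) \]
for each fixed $s\ge12$ (Theorem \ref{thm:fixed}). We also show that $D(s,t)-t$ has order $s\log(2+s/\log t)$ whenever $t\ge10^{12}s\log t$, and we find the leading constant when both $t/(s\log t)$ and $s/\log t$ tend to infinity (Theorem \ref{thm:growing}). The cases $5\le s\le11$ are not settled here.

Our reduction has an analog in the characterization of $K_{2,4}$-minor-free graphs by Ellingham, Marshall, Ozeki and Tsuchiya \cite{EMOT}. They represent the large side of $K_{2,t}$ by single vertices, and use the fact that rooted $K_{2,t_1}$ and $K_{2,t_2}$ minors on opposite sides of a separation add up to a $K_{2,t_1+t_2}$ minor. At most one side can then be complicated, which reduces their problem to a single well-connected piece. A similar principle holds here with $s$ roots. Each dense piece of a minimal counterexample supplies a rooted $K_{s,t'}$ minor with $t'$ almost as large as the piece, and we deduce that there is only one piece. The use of dense neighborhoods goes back to Mader, and small dense subgraphs are also the source of $K_{s,t}$ minors in \cite{KO,KP1}. Our reduction loses nothing in the edge count, and this is what makes sharp results possible.

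Graphs in this paper are finite and simple, and $\log$ is the natural logarithm. We write $|G|$ and $e(G)$ for the numbers of vertices and edges of $G$. For a vertex set $U$, $N(U)$ is the set of vertices outside $U$ with a neighbor in $U$, and $N[v]=N(v)\cup\{v\}$. Extending the terminology of \cite{EMOT}, a \textit{standard model} consists of disjoint connected sets $R_1,\ldots,R_s$ and a set of further vertices, the \textit{leaves}, each with a neighbor in every $R_i$. A standard model with $t$ leaves gives a $K_{s,t}$ minor. The converse can fail for $s\ge4$, so our lower bounds deal with arbitrary branch sets.

Section \ref{sec:min} contains the reduction. Section \ref{sec:growing} treats growing $s$, and also shows that for fixed $s$ a minimal counterexample has $t+O(1)$ vertices. Sections \ref{sec:fixed} and \ref{sec:four} examine the complements of such graphs, for $s\ge12$ and $s=4$ respectively. Section \ref{sec:cons} compares the results with the earlier bounds.

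\section{Minimal counterexamples}\label{sec:min}

From now on we assume that
\begin{equation}\label{eq:range}
s\ge2,\qquad t\ge10^{12}s\log t.
\end{equation}
For a real $\mu$ with $s-1\le\mu\le t/100$, put
\[ c=\tfrac12(t+s-2+\mu),\qquad f(x)=c(x-s+1)+\tbinom{s-1}2. \]
Thus $(t+1)/2\le c\le0.51t$, and $\mu=s-1$ gives (\ref{eq:cliques}). We have
\begin{equation}\label{eq:id}
\tbinom x2-f(x)=\tfrac12(x-s+1)(x-t-\mu).
\end{equation}
A $K_{s,t}$-minor-free graph $G$ is \textit{$\mu$-critical} if it is minor-minimal subject to $|G|\ge s-1$ and $e(G)>f(|G|)$. If there is no such graph then $D(s,t)\le t+s-2+\mu$. For a $\mu$-critical graph we always write $n=|G|=t+m$ and let $F$ be its complement. By (\ref{eq:id}),
\begin{equation}\label{eq:F}
m>\mu\qquad\text{and}\qquad 2e(F)<(m-\mu)(n-s+1).
\end{equation}

\subsection{Rooted minors in cores}

Let $k=\lceil t/200\rceil$ and $\beta=10^7\log t$, so that $3s\beta<10^{-4}t$. A \textit{core} of a graph is a set of at most $3t$ vertices that induces a $k$-connected subgraph.

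\begin{lemma}\label{lem:dom}
Let $W$ be a core, let $Z$ be a set with $|Z\cap W|\le k/2$, and let $T\subseteq W-Z$ with $|T|\le2$. There is a connected set $R$ with $T\subseteq R\subseteq W-Z$ and $|R|\le\beta$ such that every vertex of $W$ has a neighbor in $R$.
\end{lemma}

\begin{proof}
Each vertex of $W$ has at least $k/2\ge|W|/1200$ neighbors in $W-Z$. A greedy choice therefore gives at most $1200\log(3t)+1$ vertices of $W-Z$ whose neighborhoods cover $W$. The graph induced by $W-Z$ is connected. Its diameter is less than $3600$, because every third vertex of a shortest path gives a family of disjoint neighborhoods. Join the chosen vertices and $T$ by shortest paths.
\end{proof}

The next lemma adds up the rooted minors supplied by several cores.

\begin{lemma}\label{lem:add}
Let $W_1,\ldots,W_r$, where $1\le r\le3$, be cores of a $K_{s,t}$-minor-free graph, with union $W$. Suppose there are pairwise disjoint, possibly trivial, paths $P_{ij}$ for $1\le i\le s$ and $2\le j\le r$, where $P_{ij}$ joins $W_1$ to $W_j$ and has no internal vertex in $W$. Then $|W|<t+3s\beta$.
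\end{lemma}

\begin{proof}
For each $i\le s$ and $j\le r$ in turn, choose $R_{ij}\subseteq W_j$ by Lemma \ref{lem:dom}. Take $T$ to be the set of first ends of $P_{i2},\ldots,P_{ir}$ if $j=1$, and the last end of $P_{ij}$ otherwise. Take $Z$ to be the union of the paths and the previously chosen sets whose first index is not $i$. Then $|Z\cap W|\le4s+3s\beta\le k/2$, as required. The paths and sets with first index $i$ have a connected union $R_i$. The sets $R_i$ are disjoint and use at most $3s\beta$ vertices of $W$. All other vertices of $W$ are leaves of a standard model, so there are fewer than $t$ of them.
\end{proof}

\subsection{Reduction to one core}

Let $G$ be $\mu$-critical. A vertex is \textit{light} if its degree is less than $3t$. A \textit{side} is a nonempty set $U\subseteq V(G)$ with $|N(U)|\le4s$; in particular $V(G)$ is a side.

\begin{lemma}\label{lem:basic}
(i) For each light vertex $v$ there is a core $Q_v$, with $v\in Q_v\subseteq N[v]$, that induces a subgraph of minimum degree at least $0.49t$.

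(ii) Every side $U$ has at least $0.49t$ vertices, and their average degree in $G$ is between $0.99t$ and $1.1t$. Hence at least $0.6|U|$ of them are light.
\end{lemma}

\begin{proof}
(i) By minimality $G$ has no isolated vertex, and contracting an edge loses more than $c$ edges. So every edge is in at least $t/2$ triangles, and $G[N(v)]$ has minimum degree at least $t/2$. Starting from this graph, as long as there is a cut of fewer than $k$ vertices, delete it and keep a smallest component. Three such steps would leave fewer than $3t/8$ vertices and minimum degree at least $0.485t$. So there are at most two steps. Add $v$ to what remains.

(ii) The bound on $|U|$ follows from the minimum degree. By minimality, and since $f(x)+1\le cx$, every $x$-vertex subgraph of $G$ has at most $cx$ edges. Thus the degree sum over $U$ is at most $2c(|U|+4s)\le1.1t|U|$. Also, at least $f(n)-c(n-|U|)\ge c(|U|-s)$ edges meet $U$, and at most $4s|U|$ of them leave $U$. So the degree sum is at least $2c(|U|-s)-4s|U|\ge0.99t|U|$.
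\end{proof}

\begin{lemma}\label{lem:conn}
$G$ is $s$-connected.
\end{lemma}

\begin{proof}
Suppose $T$ is a minimum cut and $j=|T|<s$. Write $V(G)=A\cup B$, where $A\cap B=T$ and the sets $A-B$ and $B-A$ are nonempty with no edge between them. The side $B-A$ contains a light vertex $v$, and $Q_v\subseteq B$. There are $j$ disjoint paths from $T$ to $Q_v$, each meeting $Q_v$ only at its end, and they lie in $B$. Applying Lemma \ref{lem:dom} $j$ times, we extend them inside $Q_v$ to disjoint connected sets that are pairwise adjacent. So the graph $G_A$ obtained from $G[A]$ by making $T$ a clique is a proper minor of $G$. The same holds for $G_B$. Both have more than $s$ vertices, so
\[ e(G)\le e(G_A)+e(G_B)-\tbinom j2\le f(|A|)+f(|B|)-\tbinom j2=f(n)+f(j)-\tbinom j2. \]
By (\ref{eq:id}) this is at most $f(n)$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:reduction}
Every $\mu$-critical graph has $m<3\cdot10^7s\log t$.
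\end{theorem}

\begin{proof}
By Lemma \ref{lem:add}, every core has fewer than $t+3s\beta<1.001t$ vertices. So it suffices to show that $V(G)$ is a core. The size bound also implies that distinct maximal cores share fewer than $k$ vertices, and that a vertex outside a maximal core has fewer than $k$ neighbors in it. For each light $v$ let $W_v$ be a maximal core containing $Q_v$.

If all the $W_v$ are equal then $0.6n<1.001t$. In that case every vertex is light and $V(G)=W_v$. So suppose they are not all equal. Lemmas \ref{lem:add} and \ref{lem:conn} show that any two of them have fewer than $1.001t$ vertices in their union. Hence $|W_v|\le0.52t$ for every light $v$.

Let $U$ be a minimal side. We claim that its light vertices give at least three different cores $W_v$. Otherwise $0.6|U|\le1.04t$, so all vertices of $U$ have degree less than $2t$. They are then light, and $U\subseteq W\cup W'$ for two distinct cores $W,W'$ of the form $W_v$. The vertices of $U$ outside $W\cap W'$ have degree at most $0.52t+k+4s$, and $|W\cap W'|\le|U|/98$. This contradicts the lower bound $0.99t$ in Lemma \ref{lem:basic}(ii).

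Choose light $v_1,v_2,v_3\in U$ with distinct cores $W_{v_i}$, and let
\[ Q_i=(Q_{v_i}\cap U)-\bigcup_{j\ne i}W_{v_j}. \]
These sets are disjoint, and each $G[Q_i]$ has minimum degree at least $0.47t\ge|Q_i|-0.05t$.

For $j=2,3$ there are $2s$ disjoint paths from $Q_1$ to $Q_j$. Indeed, otherwise Menger's Theorem gives $V(G)=A\cup B$ with $Q_1\subseteq A$, $Q_j\subseteq B$, $|A\cap B|<2s$, and no edge between $A-B$ and $B-A$. Both $U-B$ and $U-A$ are nonempty, and by symmetry we may assume $|N(U)-B|\le2s$. Since $N(U-B)\subseteq(A\cap B)\cup(N(U)-B)$, the set $U-B$ is a smaller side.

Temporarily add $s$ new vertices joined to all of $Q_2$, and $s$ joined to all of $Q_3$. No set of fewer than $2s$ vertices separates $Q_1$ from the new vertices. Hence $G$ has $2s$ disjoint paths starting in $Q_1$, of which $s$ end in $Q_2$ and $s$ end in $Q_3$. Choose them with the fewest vertices in total. Each is then an induced path.

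Fix $i$, and let $X$ be the set of vertices of $Q_i$ on these paths. List the vertices of $X$ on two of the paths, in order, as $x_1,\ldots,x_a$ and $y_1,\ldots,y_b$. If three edges $x_py_q$ have the same value of $p+q$, we can exchange the tails of the two paths along the outer two edges and save a vertex. So at most $2(a+b)$ edges join the two lists. It follows that $e(G[X])<4s|X|$, and therefore $|X|\le0.05t+8s$.

Now delete the internal vertices of the paths from each $Q_i$. At least $0.41t$ vertices remain, and any two of them have at least $0.31t$ common neighbors among those remaining. We obtain three disjoint cores with at least $1.23t$ vertices in total, contrary to Lemma \ref{lem:add}.
\end{proof}

\section{The case of growing $s$}\label{sec:growing}

Define
\[ L=\log\Bigl(2+\frac s{\log t}\Bigr),\qquad
\gamma=2\int_0^{1/2}\frac{dq}{\log(1/q)}=\int_0^{1/\log2}(1-2e^{-1/x})\,dx=0.757\ldots. \]
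The two integrals agree by integration by parts with $q=e^{-1/x}$.

\subsection{A class of split graphs}

Both of our constructions rely on the following observation.

\begin{lemma}\label{lem:split}
Suppose $V(G)$ is partitioned into a clique $X$ and an independent set $Y$, and $G$ has a $K_{s,t}$ minor. Then there are disjoint, possibly empty, sets $X_1,\ldots,X_s\subseteq X$ such that
\[ |X|-\sum_i|X_i|+|Y'|\ge t, \]
where $Y'$ is the set of vertices of $Y$ with a neighbor in every $X_i$.
\end{lemma}

\begin{proof}
Let the $X_i$ be the intersections with $X$ of the branch sets on the side of size $s$. Each of the other $t$ branch sets either meets $X-\bigcup X_i$ or is a single vertex of $Y'$.
\end{proof}

\begin{lemma}\label{lem:lower}
For $0<\eps\le1/10$ there is $L_0$ such that $D(s,t)\ge t+(\gamma-6\eps)sL$ whenever $L\ge L_0$ and $t\ge sL/\eps$.
\end{lemma}

\begin{proof}
Let $\alpha=(1-\eps)^2sL$, $M=\lfloor\alpha/\log2\rfloor$ and $r=\lceil\eps s\rceil$. Then $s\le M\le1.5sL\le t$. Take a clique $X$ of size $t-s$ and an independent set $Y=\{y_1,\ldots,y_M\}$. For each $x\in X$ and each $j$, independently, omit the edge $xy_j$ with probability $q_j=e^{-\alpha/j}\le1/2$, and include it otherwise. Consider the following property.

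\smallskip\noindent
($*$) If $0\le h\le2L$ is an integer and $X_1,\ldots,X_r$ are disjoint subsets of $X$ of size at most $h$, then fewer than $s$ vertices $y_j$ with $j\ge(1-\eps)sh$ have a neighbor in every $X_i$.

\smallskip
For such $j$ we have $q_j^h\ge e^{-(1-\eps)L}$. Also $se^{-L}\ge\frac12\log t$. So ($*$) fails with probability at most
\[ (2L+1)\,t^{2Lr}\,t^s\exp\bigl(-sre^{-(1-\eps)L}\bigr)\le(2L+1)\,t^{r(2L+1/\eps-e^{\eps L}/2)}, \]
which is less than $\eps/2$ if $L_0$ is large. By Markov's inequality, with probability greater than $\eps/2$ at most $(1+\eps)t\sum q_j$ edges are omitted. Fix a graph for which this bound and ($*$) both hold.

Suppose it has a $K_{s,t}$ minor. Order the sets from Lemma \ref{lem:split} by increasing size, and put $h=|X_r|$. Then $M\ge|Y'|\ge s+\sum|X_i|\ge s+(1-\eps)sh$. This implies $h\le2L$ and then contradicts ($*$).

The function $1-2e^{-\alpha/x}$ is decreasing, so $\sum(1-2q_j)\ge\gamma\alpha-1$. The average degree is therefore at least
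\[ t-s-1+\sum_j(1-2q_j)-\eps M-M^2/t\ge t+(\gamma-5.75\eps)sL-s-2, \]
which is enough for large $L_0$.
\end{proof}

\subsection{The upper bound}

Let $G$ be $\mu$-critical. Put $z_v=d_F(v)/n$ and $Y_q=\{v:z_v>q\}$. The average degree of $F$ is $d=\sum z_v$, and $d<m-\mu$ by (\ref{eq:F}). Thus $|Y_q|\le m/q$, and counting the edges of $F$ that meet $Y_q$ gives
\begin{equation}\label{eq:half}
\sum_{v\in Y_q}z_v\le\frac d2+\frac{m^2}{2q^2n}.
\end{equation}
The last step of the next proof is in the spirit of dependent random choice.

\begin{lemma}\label{lem:cover}
Suppose $0<\eps\le1/100$, $0<q\le2/3$, $0<\lambda\le\eps m$ and $8me^\lambda\le\eps n$. Let
\[ h=3+\left\lceil\frac{\log(m/(\eps\lambda))}{\log(1/((1+\eps)q))}\right\rceil. \]
Then $|Y_q|+sh>(1-3\eps)m$.
\end{lemma}

\begin{proof}
Suppose not. For a nonempty set $R$, let $U(R)$ be the set of vertices outside $R\cup Y_q$ with no $G$-neighbor in $R$. The \textit{loss} of $R$ is $\sum_{v\in U(R)}\log(1/(\eps z_v))$, which is at least $|U(R)|$.

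We claim that outside any set $T$ of at most $\eps n/2$ vertices there is a connected set of size at most $h$ and loss at most $\lambda$. Choose $x\notin T$ with $d_F(x)<2m$. Then $|N_G(x)-T|\ge(1-3\eps/4)n\ge n/(1+\eps)$. Let $R$ consist of $x$ and $h-1$ independent uniform samples from $N_G(x)-T$. Since $z\log(1/(\eps z))\le1/(e\eps)$, the expected loss is at most
\[ \sum_{v:\,0<z_v\le q}((1+\eps)z_v)^{h-1}\log\frac1{\eps z_v}\le((1+\eps)q)^{h-3}\,\frac m\eps\le\lambda. \]
This proves the claim. Applying it repeatedly gives at least $\eps n/(2h)$ disjoint sets $R_i$ of this kind. As $sh\le m$, their number is at least $4se^\lambda$.

Form a random set $Z$ by including each vertex $v$ independently with probability $\eps z_v$. The events $U(R_i)\subseteq Z$ and $|Z-U(R_i)|\le2\eps m$ are independent, with probabilities at least $e^{-\lambda}$ and $1/2$. So for some $Z$ both hold for $s$ values of $i$, and then $|Z|\le2\eps m+\lambda\le3\eps m$. These $s$ sets form a standard model with at least $n-|Y_q|-|Z|-sh\ge t$ leaves, a contradiction.
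\end{proof}

\begin{corollary}\label{cor:m}
There is an absolute constant $C\ge2$ such that every $\mu$-critical graph has $m\le CsL$.
\end{corollary}

\begin{proof}
Theorem \ref{thm:reduction} gives $m<10^{-4}n$, so $\lambda_0=\log(n/(800m))\ge1$. Apply Lemma \ref{lem:cover} with $\eps=1/100$, $q=2/3$ and $\lambda=\min(\eps m,\lambda_0)$. By (\ref{eq:half}), $|Y_q|\le0.76m$. Hence
\[ m/s\le5h=O(\log(2+m/\lambda_0))=O(\log(2+m/s)+\log(2+s/\lambda_0)), \]
and so $m/s=O(\log(2+s/\lambda_0))$. If $t\ge s^3$ then $\lambda_0=\Omega(\log t)$ by Theorem \ref{thm:reduction}. If $t<s^3$ then $\log(2+s)=O(L)$. In both cases $m/s=O(L)$.
\end{proof}

\begin{theorem}\label{thm:growing}
(i) Throughout the range (\ref{eq:range}), $D(s,t)=t+\Theta(s\log(2+s/\log t))$.

(ii) If $t/(s\log t)\to\infty$ and $s/\log t\to\infty$, then
\[ D(s,t)=t+(\gamma+o(1))\,s\log(s/\log t). \]
\end{theorem}

\begin{proof}
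The lower bounds follow from Lemma \ref{lem:lower}, and from (\ref{eq:cliques}) when $L$ is bounded. For the upper bound in (i), take $\mu=\min(CsL,t/100)$. By (\ref{eq:F}), Theorem \ref{thm:reduction} and Corollary \ref{cor:m}, there is no $\mu$-critical graph.

For (ii), fix $\delta>0$, let $\mu=(\gamma+\delta)sL$, and suppose $\mu$-critical graphs exist along a subsequence. Then $\mu<m\le CsL$ and $m=o(n)$. Fix a small $\eps>0$ and put $\lambda=\log(\eps n/(8m))$. Eventually $1\le\lambda\le\log t\le\eps m$. Moreover $\log(m/(\eps\lambda))\le(1+o(1))L$. This holds because $\lambda\ge\frac12\log t$ when $t\ge s^3$, and because $L\sim\log s$ when $t<s^3$.

Integrate the inequality of Lemma \ref{lem:cover} over $\eps\le q\le1/2$. By (\ref{eq:half}),
\[ d+o(m)\ge2\sum_{v\in Y_\eps}z_v\ge2\int_\eps^{1/2}|Y_q|\,dq\ge(1-5\eps)m-(\gamma_\eps+o(1))sL, \]
where $\gamma_\eps=2\int_0^{1/2}dq/\log(1/((1+\eps)q))$. Thus $\mu<m-d\le(\gamma_\eps+5\eps C+o(1))sL$. Since $\gamma_\eps\to\gamma$ as $\eps\to0$, this is a contradiction for small $\eps$.
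\end{proof}

\section{The case of fixed $s$}\label{sec:fixed}

\subsection{A class of graphs from triple systems}

We use the deletion method of Brown, Erd\H{o}s and S\'os \cite{BES} to build one nearly complete graph, and then glue copies of it along a clique, as in \cite{KP1}.

\begin{lemma}\label{lem:triples}
For fixed $s$ we have $D(s,t)\ge t+3s-9-o(1)$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Let $Y$ be a set of size $M=\lceil(10t)^{s/(2s+1)}\rceil=o(\sqrt t)$. Choose each triple in $Y$ independently with probability $p=M^{-1+1/s}$. The expected number of chosen triples is $(10/6+o(1))t$. For $j\le s$, the expected number of families of $j$ chosen triples that cover fewer than $j$ points is $O(M^{j-1}p^j)=O(1)$. After deleting triples we obtain a set $X$ of $t+2s-1-M$ triples in which any $j\le s$ members cover at least $j$ points.

Define $G$ on $X\cup Y$ by making $X$ a clique and $Y$ independent, and joining each triple to all points that it does not contain. Consider sets $X_i$ as in Lemma \ref{lem:split}. If one is empty then $Y'=\emptyset$, and $|X|<t$ for large $t$. Otherwise, say exactly $j$ of them have one element. Then $\sum|X_i|\ge2s-j$ and $|Y'|\le M-j$. In both cases the inequality of Lemma \ref{lem:split} fails, so $G$ is $K_{s,t}$-minor-free.

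Identify many copies of $G$ along a clique of size $s-1$. Since $K_{s,t}$ is $s$-connected, the result is still $K_{s,t}$-minor-free. As the number of copies grows, the average degree tends to
\[ \frac{2\bigl(e(G)-\binom{s-1}2\bigr)}{t+s}=t+3s-3-\frac{6|X|+M(M-1)}{t+s}=t+3s-9-o(1).\qedhere \]
\end{proof}

\subsection{Sparse complements}\label{ss:sparse}

Fix $s$ and $\mu$, and suppose there are $\mu$-critical graphs for infinitely many $t$. By Corollary \ref{cor:m} we can take a sequence of them with $m$ constant and $n\to\infty$. Asymptotic notation refers to this sequence, and we pass to subsequences when convenient. \emph{Until the end of Section \ref{sec:four}, adjacency and degree refer to the complement $F$.}

A \textit{singleton} is a set of one vertex, and a \textit{pair} is a set of two nonadjacent vertices. Both are called \textit{units}; they are connected in $G$. The \textit{span} of a family of disjoint units consists of their vertices, all neighbors of each singleton, and all common neighbors of each pair. The vertices outside the span of $s$ units are leaves of a standard model. Therefore
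\begin{equation}\label{eq:span}
\text{any $s$ disjoint units span more than $m$ vertices.}
\end{equation}

We first set aside the vertices of large degree. We may assume that for each $i$ the proportion of vertices of degree $i$ tends to a limit $p_i$, where $\sum ip_i\le m$. Let $\Delta_n\to\infty$ slowly enough that the degrees not exceeding $\Delta_n$ have sum $(\sum ip_i+o(1))n$. Let $Y$ be the set of vertices of degree greater than $\Delta_n$, so $|Y|=o(n)$, and let $H=F-Y$.

A vertex of $H$ has \textit{type} $(a,b)$ if it has $a$ neighbors in $Y$ and $b$ in $H$. Its \textit{weight} is then $2a+b$. The weights sum to $2e(F)-2e(F[Y])$. A set of vertices, or a type, is \textit{negligible} if it comprises $o(n)$ vertices. \textit{Almost all} means all outside a negligible set. The \textit{ball} of a vertex of $H$ consists of the vertices within distance $10$ of it in $H$.

\begin{lemma}\label{lem:scatter}
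(i) A negligible subset of $V(H)$ has degree sum $o(n)$, and the union of its balls is negligible.

(ii) If $X\subseteq V(H)$ is not negligible then, along a subsequence, there are a constant $\Delta$ and $\Omega(n)$ vertices of $X$ whose balls contain only vertices of degree at most $\Delta$. If these vertices are labeled using $o(n)$ labels, then any fixed number of them can be chosen with the same label and with none in the ball of another.
\end{lemma}

\begin{proof}
For fixed $\Delta$, any $\delta n$ vertices of $H$ have degree sum at most $(\Delta\delta+\sum_{i>\Delta}ip_i+o(1))n$. So for each $\eta>0$ there is $\delta>0$ such that this sum is eventually at most $\eta n$. By iteration, for a smaller $\delta$ the union of the balls of any $\delta n$ vertices has size at most $\eta n$. This gives (i). It also gives the first part of (ii), because at most $mn/\Delta$ vertices have degree greater than $\Delta$. Finally, some label is used an unbounded number of times and the balls have bounded size, so we can choose greedily.
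\end{proof}

We call vertices chosen as in (ii) \textit{scattered}. A \textit{$(p,q)$-daisy} is a kind of sunflower. It consists of a set $K$ of $p$ vertices and vertices $x_1,\ldots,x_{2s}\notin K$ whose \textit{petals} $N[x_i]-K$ have at most $q+1$ vertices each, are disjoint, and have no edges between them.

\begin{lemma}\label{lem:daisy}
If $F$ has a $(p,q)$-daisy then $m<p+\max(s+jq,\,2s-j)$ for $0\le j\le s$.
\end{lemma}

\begin{proof}
Use $x_1,\ldots,x_j$ as singletons. Their petals contain at most $jq$ other vertices. Pair $x_{j+1},\ldots,x_s$ with distinct such vertices, and if these run out, with vertices among $x_{s+1},\ldots,x_{2s}$. Every common neighbor of a pair is in $K$. So the span has size at most $p+s+\max(jq,s-j)$.
\end{proof}

\begin{lemma}\label{lem:kernel}
Suppose type $(a,b)$ is not negligible. Along a subsequence there are a set $K\subseteq Y$ of constant size $\kappa\le a$ and a set $X$ of $\Omega(n)$ vertices of type $(a,b)$, each adjacent to all of $K$ and with only bounded degrees in its ball, such that the following hold.

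(i) A vertex $u\notin K$ of bounded degree forms, with almost every $x\in X$, a pair whose common neighbors lie in $K$.

(ii) $m<2s+\kappa$.

(iii) If the sets $N(x)\cap Y$ for $x\in X$ take only $o(n)$ values, and in particular if $a-\kappa\le1$, then $F$ has an $(a,b)$-daisy.
\end{lemma}

\begin{proof}
Choose $\kappa$ largest such that, along a subsequence, some $\kappa$-set $K\subseteq Y$ has $\Omega(n)$ common neighbors of type $(a,b)$. Obtain $X$ from these by Lemma \ref{lem:scatter}(ii). By maximality and Lemma \ref{lem:scatter}(i), the largest number of neighbors in $X$ of a vertex outside $K$ is $o(n)$. Hence $N[u]\cap N[x]\subseteq K$ for almost all $x\in X$, which is (i). Taking $s$ disjoint such pairs within $X$ gives (ii). For (iii), take $2s$ scattered vertices with the same neighborhood in $Y$.
\end{proof}

\subsection{The value of $D(s,t)$ for $s\ge12$}

\begin{theorem}\label{thm:fixed}
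For each fixed $s\ge12$ we have $D(s,t)=t+3s-9+o(1)$ as $t\to\infty$.
\end{theorem}

\begin{proof}
In view of Lemma \ref{lem:triples}, it suffices to derive a contradiction in the setting of Subsection \ref{ss:sparse} with $\mu=2s-7+\eps$, where $\eps>0$ is fixed. By (\ref{eq:F}) the weights sum to less than $(m-2s+7-\eps)n$. So some type $(a,b)$ that is not negligible satisfies
\begin{equation}\label{eq:type}
m\ge2s-6+2a+b.
\end{equation}
Take $K$, $\kappa$ and $X$ from Lemma \ref{lem:kernel}.

For every integer $q$ we have $6+5q-q^2\le12\le s$. So Lemma \ref{lem:daisy}, with $j=\max(0,6-q)$, shows that a $(p,q)$-daisy forces $m<2s-6+p+q$. By (\ref{eq:type}), there is no daisy with $p+q=a+b$. Lemma \ref{lem:kernel}(iii) now gives $a-\kappa\ge2$, while Lemma \ref{lem:kernel}(ii) and (\ref{eq:type}) give $2(a-\kappa)+\kappa+b\le5$. Therefore
\[ a-\kappa=2\qquad\text{and}\qquad\kappa+b\le1. \]
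The sets $(N(x)\cap Y)-K$ for $x\in X$ are the edges of a simple graph $\Gamma$ on $Y-K$. By Lemma \ref{lem:kernel}(iii) we may assume $e(\Gamma)=\Omega(n)$. For each edge $e$ of $\Gamma$ fix a corresponding vertex $x_e\in X$.

First suppose $\Gamma$ contains $K_{2,4}$. If $b=0$, use the eight corresponding vertices $x_e$ as singletons, together with $s-8$ pairs from Lemma \ref{lem:kernel}(i). The span has size at most $\kappa+6+8+2(s-8)=2s-2+\kappa\le m$. If $b=1$, then $\kappa=0$. Use as singletons the six vertices corresponding to a $K_{2,3}$. They have at most $6\le s-6$ other neighbors in $H$, which we place in $s-6$ pairs from Lemma \ref{lem:kernel}(i). The span has size at most $5+6+2(s-6)=2s-1\le m$. Both cases contradict (\ref{eq:span}).

So any two vertices have at most three common neighbors in $\Gamma$. Consequently at most $3e(F)=O(n)$ paths of length two in $\Gamma$ have ends that are adjacent in $F$. On the other hand, $\Gamma$ has $\Omega(n)$ edges and $o(n)$ vertices, so by convexity the total number of paths of length two grows faster than $n$. Middle vertices of bounded $\Gamma$-degree account for only $O(n)$ of them. Hence there is a vertex $y$ of $\Gamma$-degree $r\to\infty$ whose $\Gamma$-neighborhood contains $o(r^2)$ edges of $F$.

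For each $\Gamma$-neighbor $u$ of $y$, let $P_u=N[x_{yu}]-(K\cup\{y\})$. This set consists of $u$ and $b+1$ vertices of bounded degree, and each vertex lies in a bounded number of the sets $P_u$. So there are only $o(r^2)$ choices of $u\ne u'$ for which $P_u$ and $P_{u'}$ meet or are joined by an edge. A random choice of $2s$ of these sets avoids all of them with probability tending to $1$. This gives an $(a-1,b+1)$-daisy, a contradiction.
\end{proof}

\section{The case $s=4$}\label{sec:four}

We keep the setting of Subsection \ref{ss:sparse}, now with $s=4$ and $\mu=3$. Thus $m\ge4$ and $2e(F)<(m-3)(n-3)$. By Lemma \ref{lem:daisy}, a $(p,q)$-daisy implies
\begin{equation}\label{eq:g}
m<p+g(q),\quad\text{where } g(0)=4,\ g(1)=6,\ g(2)=g(3)=7,\ g(q)=8\text{ for }q\ge4.
\end{equation}
The \textit{color} of a vertex of type $(1,b)$ is its neighbor in $Y$. We use Lemma \ref{lem:scatter} without further mention. When we list units, a vertex written without braces stands for a singleton.

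\begin{lemma}\label{lem:m67}
$m\in\{6,7\}$.
\end{lemma}

\begin{proof}
If $m=4$ then $F$ has four isolated vertices, contrary to (\ref{eq:span}).

If $m=5$ then $e(F)\le n-4$, so four components of $F$ are trees. If three of them are trivial, use these and a vertex of degree at most $1$ in the fourth as singletons. Otherwise take two nontrivial trees. The first has two vertices with at most one other neighbor in total, and the second has a vertex of degree $1$. Use these three vertices as singletons, and cover their other neighbors by one pair whose vertices lie in different components. In both cases at most five vertices are spanned.

Suppose $m\ge8$. Some type $(a,b)$ with $2a+b\le m-3$ is not negligible. By Lemma \ref{lem:kernel}(ii), $\kappa\ge1$ and $2a+b\le4+\kappa$. Hence $a-\kappa\le1$, and there is an $(a,b)$-daisy. If $a=1$ then $b\le3$, and (\ref{eq:g}) gives $m<8$. If $a\ge2$ it gives $m<a+b+5\le2a+b+3\le m$.
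\end{proof}

In the two remaining cases we first describe almost all of $F$. We then use that part as a supply of units for an exact edge count.

\begin{lemma}\label{lem:m7}
$m\ne7$.
\end{lemma}

\begin{proof}
Suppose $m=7$, so $2e(F)\le4n-14$. By (\ref{eq:g}) and Lemma \ref{lem:kernel}(iii), all types of weight at most $3$ are negligible. Hence almost all vertices have weight $4$, and $e(F[Y])=o(n)$.

Suppose type $(2,0)$ is not negligible. There is no $(2,0)$-daisy, so we may assume the neighborhoods of these vertices form a simple graph $\Gamma$ on $Y$ with $\Omega(n)$ edges. Repeatedly delete from $\Gamma$ any vertex $u$ whose current degree is less than $8(d_{F[Y]}(u)+1)$. This removes $o(n)$ edges. Among the remaining vertices choose $y$ with $d_{F[Y]}(y)$ largest. Greedily, we find eight $\Gamma$-neighbors of $y$ that are independent in $F$. They give a $(1,1)$-daisy with $K=\{y\}$, contrary to (\ref{eq:g}).

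So almost all vertices have type $(0,4)$ or $(1,2)$. If type $(1,2)$ is negligible, then $F$ has maximum degree $o(n)$ and almost every vertex has only neighbors of degree $4$. Then each vertex is within distance $2$ of only $o(n)$ others. Take a singleton of degree at most $3$, and cover its neighbors by three pairs without common neighbors. These units span seven vertices. Thus type $(1,2)$ is not negligible.

Call a vertex of type $(1,2)$ \textit{regular} if its two neighbors in $H$ have type $(1,2)$ and share a color different from its own. Consider two scattered vertices of type $(1,2)$ and color $y$, whose neighbors in $H$ have type $(0,4)$ or $(1,2)$. Use them as singletons. There are two ways to pair the $H$-neighbors of the first with those of the second. By (\ref{eq:span}), each way has a pair sharing a color other than $y$. So three of the four neighbors share such a color. Hence one of the two vertices is regular, and if both are, then all four neighbors have the same color.

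It follows that almost all vertices of type $(1,2)$ are regular, and that we can find two colors $y,y'$ and twenty scattered vertices whose balls are paths or cycles colored alternately $y$ and $y'$. Fix one graph $F$ with this property. Let $J=F-\{y,y'\}$ and $B=N(y)\cap N(y')$. By choosing partners near the twenty vertices, we can place any vertex of $J-B$ in a pair with no common neighbor. We can also place any vertex of $J$ in a pair with no common neighbor except possibly $y$, and likewise for $y'$. Enough partners are available to keep four units disjoint and to form extra pairs.

Redefine types and weights using $\{y,y'\}$ and $J$ in place of $Y$ and $H$. The weights sum to at most $4|J|-6$. By (\ref{eq:span}) we have the following.

\smallskip
(a) A vertex of type $(0,b)$ with $b\le3$ has a neighbor in $B$. Otherwise use it as a singleton with three pairs.

(b) Two vertices of $J$ that are both nonadjacent to $y'$, or both nonadjacent to $y$, have at least three other neighbors in $J$ in total. Otherwise use them as singletons with two pairs.

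\smallskip
Type $(0,0)$ is excluded by (a). Type $(1,0)$ is excluded by (b), with the second vertex taken from one of the twenty balls. Give each vertex its weight as a charge, and let each vertex of $B$ send $1$ to each of its neighbors in $J$. Vertices of $B$ keep at least $4$. By (a), only two kinds of vertices can end with less than $4$.

The first kind has type $(0,1)$ or $(1,1)$. By (b), there is either at most one of these or exactly two, both of type $(1,1)$. Their total shortfall is at most $2$. The second kind consists of the vertices $x_1,\ldots,x_r$ of type $(0,2)$ with one neighbor $u_i\in B$ and one neighbor $w_i\notin B$. Each of these falls short by $1$. The total charge forces $r\ge1$.

The $u_i$ are distinct. Indeed, if $u_i=u_j$ with $i\ne j$, then $x_i$, $x_j$ and two pairs covering their other neighbors span seven vertices. Also, for $i\ge2$ the vertex $u_i$ is adjacent to $u_1$ or $w_1$. Otherwise $\{u_i,x_1\}$ is a pair with no common neighbor, and together with $x_i$ and two more pairs, covering $w_i$ if necessary, it spans seven vertices.

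By (a), $w_1$ has weight at least $2$. So $u_1$ and $w_1$ end with at least $4+2+(r-1)$ between them. The total charge is at least $(r+5)+4(|J|-2)-r-2=4|J|-5$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:m6a}
If $m=6$ then almost all vertices have weight $3$, and $e(F[Y])=o(n)$.
\end{lemma}

\begin{proof}
We have $2e(F)\le3n-10$. By (\ref{eq:g}), types $(0,0)$, $(0,1)$ and $(1,0)$ are negligible. It suffices to show that type $(0,2)$ is negligible, so suppose it is not. For scattered vertices $x_i$ of this type, write $N(x_i)=\{u_i,w_i\}$.

For almost every vertex of type $(0,2)$, its two neighbors have a common neighbor in $Y$. Otherwise take $4^\Delta+1$ scattered exceptions, with $\Delta$ as in Lemma \ref{lem:scatter}, and split $Y$ at random into $Y_1$ and $Y_2$. The event that $N(u_i)\cap Y\subseteq Y_1$ and $N(w_i)\cap Y\subseteq Y_2$ has probability at least $4^{-\Delta}$. So two of these events, say for $i=1,2$, can occur together. Then $x_1$, $x_2$, $\{u_1,w_2\}$, $\{u_2,w_1\}$ span six vertices.

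Also, only a negligible set of vertices of type $(0,2)$ have a neighbor of type $(1,1)$. Otherwise we may assume $u_1$ and $u_2$ have type $(1,1)$ and the same color, and then $u_1$, $x_1$, $u_2$, $\{w_1,x_2\}$ span six vertices.

Let each vertex of weight $\omega\ge4$ with a neighbor in $Y$ share $\omega-3$ equally among its neighbors of type $(0,2)$, if it has any. A share is at least $2/3$, except that it is $1/2$ for a vertex of type $(1,2)$ with two such neighbors. Almost all vertices now hold at least $3$, and the total is less than $3n$. So only a negligible set hold $3+1/6$ or more. Thus, for almost every vertex of type $(0,2)$, both neighbors are of the exceptional kind. We can therefore find a color $y$ and twenty scattered vertices of type $(0,2)$ whose balls are paths or cycles alternating between type $(0,2)$ and type $(1,2)$ with color $y$. No such ball is a $4$-cycle, since four singletons would then span five vertices.

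Fix one such $F$, and let $J=F-y$ and $A=N(y)$. Any vertex of $J$ forms a pair without common neighbors with all but at most one of the twenty vertices. For a path $v_0v_1v_2v_3$ starting at one of the twenty, the units $v_1$, $\{v_0,v_2\}$ span three vertices of $J$, and the units $v_1$, $v_2$, $\{v_0,v_3\}$ span four. So (\ref{eq:span}) gives the following.

\smallskip
(a) Any two vertices of $J-A$ have at least three other neighbors in total.

(b) Every unit spans at least two vertices of $J$, and any two disjoint units span at least three.

\smallskip
By (b), no vertex of $A$ is isolated in $J$. Applying (b) to $\{v,y\}$ shows that every vertex $v$ of $J-A$ has a neighbor in $A$. By (a), at most one vertex of $J-A$ has degree $1$. Call a vertex of $J-A$ \textit{needy} if it has degree $2$. By (a), needy vertices are pairwise nonadjacent and have distinct neighborhoods. Call $p\in A$ \textit{full} if all its neighbors in $J$ are needy.

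Let $v$ be needy, with neighbors $p$ and $q$, where $p$ is full. We claim that $q\in A$. Suppose not. If $d_J(p)=1$, the units $p$, $\{v,y\}$ contradict (b). Otherwise $p$ has another needy neighbor $v'$, with second neighbor $q'\ne q$. By the properties of needy vertices, $\{p,q\}$ is a pair whose only common neighbor is $v$. Then $v$, $v'$, $\{p,q\}$ and a pair containing $q'$ span six vertices. This proves the claim.

Next, at most one needy vertex $v$ has two full neighbors $p,q$ with $d_J(p)=1$. Suppose $v_1$ and $v_2$ both do. If $q_1=q_2$, use $p_1$, $v_1$, $p_2$, $v_2$. Otherwise use $p_1$, $v_1$, $p_2$, $\{q_1,v_2\}$, noting that $q_1$ has no neighbor in $A$. Either way six vertices are spanned.

Give each $v\in V(J)$ the charge $d_J(v)$, plus $2$ if $v\in A$. The total is $2e(F)\le3|J|-7$. Let each $p\in A$ keep $3$ and share the rest equally among its needy neighbors, if any. A share is at least $1$ if $p$ is not full, and at least $1/2$ if $p$ is full and $d_J(p)\ge2$. By the last two paragraphs, all needy vertices but at most one receive at least $1$. The total charge is therefore at least $3|J|-3$, a contradiction.
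\end{proof}

\begin{lemma}\label{lem:m6}
$m\ne6$.
\end{lemma}

\begin{proof}
Suppose $m=6$. We first show that type $(1,1)$ is negligible. By Lemma \ref{lem:m6a}, almost every vertex $x$ of this type has only vertices of weight $3$ in its ball. Let $y$ be its color and $w$ its neighbor in $H$. One of the following three situations occurs. If any of them occurs for a set that is not negligible, we take scattered instances $x_i,w_i$ with the same $y$ and find four units spanning at most six vertices.

\smallskip
(i) The set $\{w,y\}$ is a pair whose only common neighbor is $x$. Use $x_1$, $x_2$, $\{w_1,y\}$, $\{w_2,x_3\}$.

(ii) The vertex $w$ has type $(1,1)$, and its color $z$ is equal or adjacent to $y$. Since $e(F[Y])=o(n)$, we can also take $z$ to be the same. Use $x_1$, $w_1$, $x_2$, $w_2$.

(iii) The vertex $w$ has type $(0,3)$ and neighbors $x,x',p$, where $x'$ has type $(1,1)$ and color $y$. Use $x_1$, $w_1$, $x_1'$, $\{p_1,w_2\}$.

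\smallskip
So almost all vertices have type $(0,3)$, and there is a vertex $v$ such that every vertex within distance $10$ of $v$ in $F$ has degree $3$. Each vertex considered below can then be placed in a pair with no common neighbor, using a distant partner. Note also that the component of $v$ has more than six vertices, by (\ref{eq:span}). In each case we find four units spanning six vertices.

Suppose there is a triangle $v_1v_2v_3$ within distance $6$ of $v$, and let $v_i'$ be the third neighbor of $v_i$. If, say, $v_1'=v_2'$, use $v_1$, $v_2$ and pairs containing $v_3$ and $v_1'$. So the $v_i'$ are distinct. The component is not a prism, so we may assume $v_1'$ and $v_3'$ are nonadjacent. Use $v_1$, $v_2$, $\{v_1',v_3\}$ and a pair containing $v_2'$.

Suppose there is no such triangle, but there is a $4$-cycle $v_1v_2v_3v_4$ within distance $4$ of $v$, with third neighbors $v_i'$. First let $v_1'=v_3'$. The component is not $K_{3,3}$, so two of $v_2,v_4,v_1'$ have no common neighbor besides $v_1$ and $v_3$. Use this pair, a pair containing the remaining one, and the singletons $v_1$, $v_3$. So we may assume the $v_i'$ are distinct. They induce a triangle-free graph of maximum degree at most $2$, which has two disjoint nonedges. Up to symmetry these are $v_1'v_2'$ and $v_3'v_4'$, or $v_1'v_3'$ and $v_2'v_4'$. Use $v_1$, $v_3$, $\{v_1',v_2\}$, $\{v_3',v_4\}$ in the first case, and $v_1$, $v_2$, $\{v_1',v_3\}$, $\{v_2',v_4\}$ in the second.

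If there is neither a triangle nor a $4$-cycle as above, take a neighbor $u$ of $v$. Use $u$, $v$ and the pairs $N(u)-\{v\}$ and $N(v)-\{u\}$.
\end{proof}

\begin{theorem}\label{thm:four}
For all sufficiently large $t$, every $K_{4,t}$-minor-free graph on $n\ge3$ vertices has at most $\frac12(t+5)(n-3)+3$ edges. The bound is attained whenever $t$ divides $n-3$, and so $D(4,t)=t+5$.
\end{theorem}

\begin{proof}
By Lemmas \ref{lem:m67}, \ref{lem:m7} and \ref{lem:m6}, there are $3$-critical graphs for only finitely many $t$. The graphs giving (\ref{eq:cliques}) attain the bound.
\end{proof}

\section{Consequences}\label{sec:cons}

Our results show how far the two upper bounds of Kostochka and Prince can be improved. First, by Lemma \ref{lem:triples}, for every fixed $s$ their bound $t+3s$ is within $9+o(1)$ of the truth.

Second, that bound was proved for $t$ superexponential in $s$. Theorem \ref{thm:growing}(i) shows that an exponential hypothesis is necessary for any bound of this form, and is sufficient if a larger coefficient of $s$ is allowed.

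\begin{corollary}
In the range (\ref{eq:range}), $D(s,t)=t+O(s)$ if and only if $t\ge2^{\Omega(s)}$.
\end{corollary}

Third, the term $8s\log_2s$ in \cite{KP2} has the correct order when $t$ is polynomial in $s$, and Theorem \ref{thm:growing}(ii) gives the best constant.

\begin{corollary}
Fix $\alpha>1$ and let $t=\lceil s^\alpha\rceil$. Then $D(s,t)=t+(\gamma+o(1))\,s\log s$ as $s\to\infty$.
\end{corollary}

Finally, Corollary \ref{cor:m} and the tools of Subsection \ref{ss:sparse} apply to every fixed $s$. For $5\le s\le11$ they reduce the problem to a question about graphs of bounded average degree, which we have not resolved. In particular, it remains open whether (\ref{eq:cliques}) is an upper bound for $s=5$. Our proof also gives no explicit threshold on $t$ in Theorem \ref{thm:four}.

\end{document}
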